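\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\def\al{\alpha}
\def\ga{\gamma}
\def\de{\delta}
\def\ep{\varepsilon}
\def\la{\lambda}
\def\si{\sigma}
\def\cA{\mathcal A}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cS{\mathcal S}
\def\Z{\mathbb Z}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}

\title[The displacement of the bridge on groups]
{On the displacement of the simple random walk bridge on groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
How far does simple random walk on a Cayley graph go when it is
conditioned to be back at time $n$? We give an explicit Cayley graph on
which the unconditioned walk has positive speed, while the whole bridge
stays within distance $O(\log n)$ of its starting point. No infinite
vertex transitive graph allows a smaller order. We then show that for
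every $\al\in[0,1]$ there is a Cayley graph whose bridge reaches
distance $n^{\al+o(1)}$. Conditioning can also push the walk outwards.
On a suitable amenable Cayley graph, along a subsequence, the walk stays
within distance $n^{1/2+o(1)}$ while the midpoint of the bridge is at
distance at least $n^{7/12-o(1)}$. This answers a question of Benjamini,
Izkovsky and Kesten in the negative. Finally we prove, on all vertex
transitive graphs, the Varopoulos-Carne estimate for bridges which they
proposed.
\end{abstract}
\maketitle

\section{{\bf Introduction.}}

A bridge of length $n$ in a regular graph is a path chosen uniformly
among the closed paths of $n$ steps from a given vertex. Its
displacement $D_n$ is the largest distance from that vertex which it
reaches. The purpose of this paper is to find out how $D_n$ can behave
on a Cayley graph.

For the unconditioned walk the corresponding question is well
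understood. Lee and Peres \cite{LP} proved that on every infinite vertex
transitive graph the walk escapes at least at the rate $\sqrt n$.
Following work of Erschler \cite{E1} and of Amir and Vir\'ag \cite{AV},
Brieussel and Zheng \cite{BZ} showed that every exponent in $[1/2,1]$
occurs on some group. Much less is known about bridges. On $\Z^d$ and on
regular trees $D_n$ has order $\sqrt n$ (see \cite{BJ} for trees). On
the lamplighter group $\Z_2\wr\Z$ it has order $n^{1/3}$ (see
\cite{BIK}, \cite{E2}). Bridges on finite Ramanujan graphs are treated
in \cite{Be}.

Benjamini, Izkovsky and Kesten \cite{BIK} proposed a systematic study of
bridges on vertex transitive graphs. Their Open Problem 4 concerns
distances, and contains the following three questions.
\begin{enumerate}
\item[(a)] Is the distance of the bridge from its starting point, at any
given time, stochastically dominated by that of the unconditioned walk?
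\item[(b)] Is $D_n$ always at most of order $\sqrt n$, up to a power of
$\log n$?
\item[(c)] Do bridges obey a subgaussian estimate like that of
Varopoulos \cite{V} and Carne \cite{Car}?
\end{enumerate}
They expected transitivity to exclude the erratic behavior which bridges
show on general graphs. We shall see that the answer to (c) is yes, that
the answers to (a) and (b) are no, and that transitivity puts no
restriction at all on the exponent of $D_n$. In particular, there is no
polynomial lower bound of Lee-Peres type for bridges.

We now fix the notation. $\cG$ is an infinite, connected, vertex
transitive graph of finite degree $\cD$, and $\{S_k\}$ is simple random
walk on $\cG$ started at a vertex $e$. We write $|v|$ for the distance
from $e$ to $v$. If $\cS$ is a finite symmetric generating set of a
group $G$, then $(G,\cS)$ is the Cayley graph with edges $\{g,gs\}$,
$s\in\cS$, and $e$ is the identity. We put
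\[
\cE_n=\{S_n=e\},\qquad u_n=P\{\cE_n\},\qquad D_n=\max_{k\le n}|S_k|.
\]
The bridge is the walk conditioned on $\cE_n$. {\it The length of a
bridge is always taken to be even.} The letters $c,C$ denote positive
finite constants which may change from line to line.

Our main example is the following. Fix an integer $q\ge10^5$. For
$i=1,2$ let
\[
L_i=\Z_q\wr\Z=V_i\rtimes\langle t_i\rangle
\]
be a lamplighter group. Here $V_i$ is the direct sum of the lamp groups
$t_i^jZ_it_i^{-j}$, $j\in\Z$, and $Z_i\cong\Z_q$ is the lamp at $0$. Let
$G$ be the free product of $L_1$ and $L_2$ with the added relations that
$V_1$ commutes with $V_2$. We use the usual switch-walk-switch
generators of the two factors:
\begin{equation}
G=\langle L_1,L_2\mid [V_1,V_2]=e\rangle,\qquad
\cS=Z_1t_1^{\pm1}Z_1\cup Z_2t_2^{\pm1}Z_2 .
\label{G}
\end{equation}
This Cayley graph has degree $4q^2$. Since $G$ maps onto the free group
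on $t_1,t_2$, the unconditioned walk has positive speed.

\begin{thm}
On the Cayley graph \eqref{G}, for all even $n\ge2$ and all $r\ge0$,
\begin{equation}
P\{D_n>r\mid\cE_n\}\le n^Ce^{-cr}.
\label{T1}
\end{equation}
In particular, for a suitable constant $C'$ the bridge stays within
distance $C'\log n$ of $e$ with probability tending to $1$.
\end{thm}

Suitable extensions of this group realize all exponents.

\begin{thm}
For every $\al\in[0,1]$ there is an infinite Cayley graph on which, for
all $\ep>0$,
\[
\lim_{n\to\infty,\,2|n}
P\{n^{\al-\ep}\le D_n\le n^{\al+\ep}\mid\cE_n\}=1.
\]
\end{thm}

The groups of Theorem 2 are nonamenable, so on them the unconditioned
walk goes at least as far as the bridge, up to a constant factor. The
next theorem answers (a). It shows that the requirement to return can
increase the distance by a power of $n$.

\begin{thm}
There are a Cayley graph of an amenable group and integers
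$n_i\to\infty$ such that, as $n\to\infty$ through the $n_i$,
\[
P\{D_{2n}\le\sqrt n\,(\log n)^3\}\to1,
\]
whereas for every $\ep>0$
\[
P\{|S_n|\ge n^{7/12-\ep}\mid\cE_{2n}\}\to1 .
\]
\end{thm}

The last theorem collects estimates which hold in general. Its first
part answers (c). Its second part shows that the order $\log n$ in
Theorem 1 is exact and is the smallest possible. Its third part shows
that nonamenability is necessary in Theorem 1, and also in Theorem 2
when $\al<1/3$.

\begin{thm}
Let $\cG$ be an infinite, connected, vertex transitive graph of finite
degree.

{\rm(i)} For all even $n$, all $0<k<n$ and all vertices $v$,
\begin{equation}
P\{S_k=v\mid\cE_n\}\le
16\exp\Big[-\frac{|v|^2}{2n}\Big(\frac{n-k}k+\frac k{n-k}\Big)\Big].
\label{VC}
\end{equation}
In particular, $P\{S_k=v\mid\cE_n\}\le4e^{-|v|^2/(2n)}$.

{\rm(ii)} There is a $c>0$ such that
$P\{D_n\ge c\log n\mid\cE_n\}\to1$.

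{\rm(iii)} If $\cG$ is amenable, then there is a $c>0$ such that
$P\{D_n\ge cn^{1/3}\mid\cE_n\}\to1$ along a subsequence.
\end{thm}

\noindent{\bf Remarks.}

(i) The reason for Theorem 1 is that the bridge attaches itself to a
coset of $H=V_1\times V_2$. Binding of this kind is known for free
products, where it underlies Cartwright's examples \cite{Ca} (see also
\cite{Wo}, Section 17). There the bridge is bound to a free factor such
as $\Z^d$, inside which it continues to diffuse. Our subgroup $H$ is
locally finite. To move a distance $r$ inside $H$ the bridge must first
go a distance of order $r$ away from $H$, and the binding makes this
exponentially unlikely.

(ii) Theorems 2 and 3 use diagonal products of lamplighter groups in
which two kinds of switches are placed far apart. We take this device,
with both expander and dihedral lamps, from \cite{BZ}. Diagonal products
along rapidly growing scales were used by Kassabov and Pak \cite{KP}.
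The additional ingredient in Theorem 3 is a generator which acts on all
lamps at once. It makes many small lamps cheaper to produce than a few
large ones. The proof of \eqref{VC} is Carne's argument with a rescaled
Chebyshev expansion.

(iii) A bare counterexample to (b) is easy to find. On $\Z_2\wr\Z^d$ one
has $-\log u_{2n}\asymp n^{d/(d+2)}$ (see \cite{PS}). The argument at
\eqref{conc} below then shows that the bridge reaches distance
$n^{d/(d+2)-o(1)}$, which is superdiffusive for $d\ge3$.

\medskip
The following questions are left open.

\noindent{\bf Open problem 1.} Can \eqref{T1} hold on a finitely
presented group? Can it hold on all Cayley graphs of one group?

\noindent{\bf Open problem 2.} How large can the exponent $7/12$ in
Theorem 3 be made? Can the bridge outrun the walk by a power of $n$ for
all large $n$, and not only along a subsequence?

\section{{\bf Proofs.}}

We shall often use two standard facts. First, by the Cauchy-Schwarz
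inequality,
\begin{equation}
P\{S_n=v\}\le u_n\quad\text{for even $n$}.
\label{max}
\end{equation}
Second, $u_n=\int y^n\mu(dy)$, where $\mu$ is the spectral measure of
the transition operator $\mathsf P$ at any vertex. Hence $\log u_n$ is
convex on the even integers.

\medskip\noindent
{\it Proof of Theorem 1.} We shall represent the bridge as a conditioned
sequence of independent excursions from $H=V_1\times V_2$, and show that
the sizes of these excursions have exponential tails.

The group $G$ is the HNN extension of $H$ with stable letters $t_1,t_2$,
in which $t_i$ acts on $V_i$ by the shift. By Britton's lemma
(\cite{LS}, Chapter IV), the cosets $gH$ form a tree in which $gH$ is
adjacent to $gt_i^{\pm1}H$. Moreover, for $h\in H$ and
$\kappa,\kappa'\in\{\pm1\}$,
\begin{equation}
t_i^{\kappa}\,h\,t_j^{\kappa'}\in H\quad\text{if and only if}\quad
j=i,\ \kappa'=-\kappa\text{ and }h\in V_i .
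\label{britton}
\end{equation}
Each step of a path in $(G,\cS)$ crosses one edge of this tree. Let
$d(g)$ be the distance from $H$ to $gH$ in the tree. Let $x:G\to\Z$ be
the homomorphism with $x(t_1)=x(t_2)=1$ and $x(H)=0$. Then
$|x(g)|\le d(g)\le|g|$. Let $H_r$ be the subgroup of $H$ generated by
the lamps of $V_1$ and $V_2$ in $[-r,r]$. For $r\ge1$,
\begin{equation}
|H_r|=q^{4r+2},\qquad |h|\le8r\quad\text{for }h\in H_r .
\label{Hr}
\end{equation}

An {\it excursion} is a path $\ga=(\ga_0=e,\ga_1,\dots,\ga_l)$ which
ends at its first return to $H$. Its length is $l=l(\ga)$, its {\it
increment} is $\ga_l$, and its {\it depth} is $\max_sd(\ga_s)$. Its {\it
type} is $(i,\pm)$ if its first step lies in $Z_it_i^{\pm1}Z_i$. For
$z>0$ we give a path of length $l$ the weight $w_z=(z/q^2)^l$. The
weight of a set of paths is the sum of their weights. For $z=1/4$ these
weights are the probabilities for simple random walk.

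An excursion consists of a first step, then $k\ge0$ translated
excursions from the coset $\ga_1H$, and then a last step. We call the
$k$ inner excursions its {\it children}. They have smaller depth than
$\ga$. Given the type and the children, there are $q^2$ choices for the
first step and $q^2$ for the last. Together these contribute the weight
$z^2$. For an excursion of type $(1,+)$, \eqref{britton} shows that:
\begin{enumerate}
\item[(E1)] the product of the increments of the children lies in $V_1$;
\item[(E2)] if no child has type $(2,\pm)$, then all children have type
$(1,+)$.
\end{enumerate}
Indeed, by (E1) an excursion of type $(i,\pm)$ has its increment in
$V_i$. So in the situation of (E2) a step in $Z_1t_1^{-1}Z_1$ from
$\ga_1H$ always leads back to $H$. The analogous statements hold for the
other types. By induction, an excursion of depth at most $r$ has its
increment in $H_r$.

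For an interval $I\subset\Z$ containing $0$, let $\cF(I,N)$ be the set
of excursions of depth at most $N$ along which $x$ stays in $I$. We
allow $I=\Z$. By \eqref{Hr} and induction on $N$, all these excursions
lie in one finite subset of $G$. Hence $w_z(\cF(I,N))$ is the power
series of a rational function, with nonnegative coefficients. In
particular, it is continuous in $z$ as a function with values in
$[0,\infty]$.

Let $\Sigma_{i,j}$ be the set of excursions which consist of $j$ steps
from $Z_it_iZ_i$ followed by $j$ steps from $Z_it_i^{-1}Z_i$. Its weight
is $z^{2j}$. The increment of a uniformly chosen member is uniformly
distributed on the lamps of $V_i$ in $[0,j]$. Each $\Sigma_{i,j}$ is
either contained in $\cF(I,N)$ or disjoint from it. We call a set $\cF$
of excursions {\it good at $z$} if its members of each of the four types
have total weight at most $0.26$, and
\begin{equation}
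w_z(\cF\setminus\Sigma_{i,j})\le1-\tfrac12\,16^{-j}
\quad\text{for $i=1,2$ and all }j\ge1 .
\label{good}
\end{equation}
Subsets of good sets are good. The following lemma is the main step.

\begin{lm}
There are constants $C_1<\infty$ and $\ep_1>0$ with the following
property. Let $1/4\le z\le1/2$, let $N\ge1$ and let $I$ be an interval.
Assume that for each $y\in I$ the set $\cF(I-y,N)$ has weight at most
$1$ and the set $\cF(I-y,N-1)$ is good at $z$. Then for each $y\in I$
\begin{equation}
\sum_{\ga\in\cF(I-y,N)}w_z(\ga)\sum_{s<l(\ga)}e^{\ep_1|\ga_s|}\le C_1 .
\label{key}
\end{equation}
In particular, $\frac d{dz}w_z(\cF(I-y,N))\le4C_1$.
\end{lm}

\noindent{\it Proof.} Let $\ell(g)$ be either $\beta d(g)$ or
$\beta|g|$, for some $\beta>0$. Both functions are subadditive and equal
$\beta$ on $\cS$. Put
\[
\Phi(\ga)=\sum_{s<l(\ga)}e^{\ell(\ga_s)} .
\]
Note that $\Phi(\ga)$ does not depend on the last step of $\ga$. For
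$0\le p\le N$ let $M_p$ be the supremum, over $y\in I$ and the four
types, of the sum of $w_z\Phi$ over the excursions of that type in
$\cF(I-y,p)$. Then $M_0=0$, and we shall bound $M_p$ by induction. If
$\ga$ has children $\ga^1,\dots,\ga^k$, and $h_m$ is the product of the
increments of the first $m$ of them, then
\begin{equation}
\Phi(\ga)\le1+e^{\beta+\ell(h_k)}
+e^\beta\sum_{m=1}^ke^{\ell(h_{m-1})}\Phi(\ga^m).
\label{rec}
\end{equation}

We treat the excursions of type $(1,+)$ in $\cF(I-y,p)$, the other types
being the same. There are none unless $y+1\in I$. Their children belong
to $\cF=\cF(I-y-1,p-1)$, which is good and has weight at most $1$. Fix
$1\le m\le k$ and define a measure on $\cF^k$ by
\[
\nu(\ga^1,\dots,\ga^k)=\Phi(\ga^m)\,w_z(\ga^1)\cdots w_z(\ga^k).
\]
Let $\cA\subset\cF^k$ be the set of sequences which occur as the
children of an excursion of type $(1,+)$. We claim that
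\begin{equation}
\begin{split}
\nu(\cA)&\le\omega_kM_{p-1},\quad\text{where}\\
\omega_k&=(0.26)^{k-1}
+4\sum_{j\ge1}q^{-j}\big(1-\tfrac12\,16^{-j}\big)^{k-1}.
\end{split}
\label{omega}
\end{equation}

By (E2), the sequences in $\cA$ with no term of type $(2,\pm)$
contribute at most $(0.26)^{k-1}M_{p-1}$. For the other sequences we use
(E1). Let $\chi$ be a Haar distributed character of $V_2$, extended
trivially to $V_1$. Its restrictions to the individual lamps are
independent and uniform, and $E\chi(h)$ is the indicator of $h\in V_1$.
So the remaining contribution is at most the expectation of
\begin{equation}
\sum\nu(\ga^1,\dots,\ga^k)\,\chi(h_k),
\label{four}
\end{equation}
where the sum runs over all sequences in $\cF^k$ with at least one term
of type $(2,\pm)$. Once we prescribe which terms have type $(2,\pm)$,
this sum factors into $k$ sums, one for each term.

The last step of an excursion of type $(2,\pm)$ can be multiplied on the
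right by any element of $Z_2$. This does not affect $w_z$, $\Phi$ or
membership in $\cF$. Hence \eqref{four} vanishes if $\chi$ is nontrivial
on $Z_2$. Otherwise let $j\ge1$ be the first positive position at which
$\chi$ is nontrivial. A given $j$ occurs in this way with probability at
most $q^{-j}$. The value of $\chi$ at the increment has mean zero over
$\Sigma_{2,j}$. We may therefore delete $\Sigma_{2,j}$ from each of the
sums other than the $m$-th. It follows that \eqref{four} has absolute
value at most $4M_{p-1}\,w_z(\cF\setminus\Sigma_{2,j})^{k-1}$. Together
with \eqref{good} this proves \eqref{omega}.

Since $q\ge10^5$,
\begin{equation}
z^2\sum_{k\ge1}k\omega_k\le
\frac14\Big(\frac1{0.74^2}+\frac{4096}{q-256}\Big)<\frac12 .
\label{half}
\end{equation}
Also $\sum k^2\omega_k<\infty$, because $q>16^3$. As $\omega_k$ is
decreasing, this gives $\omega_k=O(k^{-3})$.

First take $\ell=\beta d$ with $e^\beta=3/2$. Then $\ell(h_m)=0$ for all
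$m$. So \eqref{rec}, \eqref{omega} and \eqref{half} give
$M_p\le\frac52+\frac34M_{p-1}$, and hence $M_p\le10$. In particular, for
all $y\in I$,
\begin{equation}
\sum_{\ga\in\cF(I-y,N)}w_z(\ga)\,(3/2)^{\text{depth}(\ga)}\le40 .
\label{depth}
\end{equation}

Next take $\ell=\beta|\cdot|$ with $e^{8\beta}=(3/2)^\theta$, where
$0<\theta\le1/5$ is to be chosen. The quantities $\Phi$, $M_p$ and $\nu$
now refer to this $\ell$. Let $X$ be the largest depth of the terms other
than $\ga^m$, with $X=0$ if $k=1$. By \eqref{Hr} we have
$e^{\ell(h_{m-1})}\le(3/2)^{\theta X}$. By \eqref{depth} we have
$\int(3/2)^Xd\nu\le160kM_{p-1}$. H\"older's inequality and \eqref{omega}
now give
\[
\int_{\cA}e^{\ell(h_{m-1})}d\nu\le
(160k)^\theta\,\omega_k^{1-\theta}\,M_{p-1}.
\]
Also $e^{\ell(h_k)}\le(3/2)^{\text{depth}(\ga)}$. Thus \eqref{rec} yields
\[
M_p\le1+40e^\beta+
\Big[\frac{e^\beta}4\sum_{k\ge1}k(160k)^\theta\omega_k^{1-\theta}\Big]
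M_{p-1}.
\]
By dominated convergence and \eqref{half}, the bracket tends to a limit
less than $1/2$ as $\theta\to0$. Fix $\theta$ so that it is at most
$3/4$. Then $M_N\le4(1+40e^\beta)$, which proves \eqref{key} with
$\ep_1=\beta$. The last statement follows because
$z\frac d{dz}w_z(\ga)=l(\ga)w_z(\ga)$. \qed

\medskip
We return to the proof of Theorem 1. Exchanging $L_1$ and $L_2$ defines
an automorphism of $G$. So does inverting $t_i$ and reflecting the lamps
of $V_i$. These automorphisms preserve $H$ and $\cS$, so the four types
have equal weight in $\cF(\Z,N)$. Define $z_N$ by
\[
w_{z_N}(\cF(\Z,N))=1 .
\]
The sequence $z_N$ is strictly decreasing and $z_1=1/2$. Also
$z_N\ge1/4$, because the weights at $z=1/4$ are probabilities of
disjoint events. Let $\zeta\in[1/4,1/2)$ be the limit of $z_N$.

For $1/4\le z\le z_N$ the set $\cF(\Z,N-1)$ is good. Indeed, each type
has weight at most $1/4$. For $j<N$, removal of $\Sigma_{i,j}$ leaves
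weight at most $1-z^{2j}$. For $j\ge N$, the whole set has weight at most
$1-z^{2N}\le1-z^{2j}$, because it misses $\Sigma_{1,N}$. Lemma 1
therefore applies throughout $[\zeta,z_N]$, and shows that
\[
1-4C_1(z_N-\zeta)\le w_\zeta(\cF(\Z,N))\le1 .
\]
Let $N\to\infty$. We find that {\it $w_\zeta$ is a probability measure
on the set of all excursions}, and that
\begin{equation}
\sum_\ga w_\zeta(\ga)\sum_{s<l(\ga)}e^{\ep_1|\ga_s|}\le C_1 .
\label{mom}
\end{equation}

Let $\{Y_s\}$ be the path obtained by concatenating independent
excursions with law $w_\zeta$, and let $Q$ be its law. It follows each
path of length $n$ from $e$ to $H$ with the same probability
$(\zeta/q^2)^n$. Hence $(Y_0,\dots,Y_n)$, conditioned on $Y_n=e$, is the
bridge. Moreover,
\begin{equation}
Q\{Y_n=h\}=(4\zeta)^nP\{S_n=h\},\qquad h\in H .
\label{QP}
\end{equation}
For even $n$ define
\begin{equation}
\psi(n)=-\log Q\{Y_n=e\}=-\log\big[(4\zeta)^nu_n\big].
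\label{psi}
\end{equation}
This function is nonnegative and concave, with $\psi(0)=0$. It is
therefore nondecreasing.

Let $r\ge1$ be an integer. If each of the first $n$ excursions stays
within distance $r$ of its own starting point, then all these starting
points lie in $H_r$. So \eqref{Hr} and \eqref{mom} give
\begin{equation}
Q\{\max_{s\le n}|Y_s|>9r\}\le C_1ne^{-\ep_1r}.
\label{tail}
\end{equation}
It remains to bound $\psi(n)$. Let $r_0=\lceil\ep_1^{-1}\log(4C_1n)\rceil$.
By \eqref{mom} and Markov's inequality, with probability at least $1/2$
the first $n$ excursions all have depth at most $r_0$ and have total
length at most $4C_1n$. In that case $Y$ is in $H_{r_0}$ at an even time
between $n$ and $4C_1n$. By \eqref{max}, \eqref{QP} and the monotonicity
of $\psi$,
\begin{equation}
\tfrac12\le4C_1n\,|H_{r_0}|\,e^{-\psi(n)} .
\label{pigeon}
\end{equation}
Thus $\psi(n)\le C\log n$. Division of \eqref{tail} by $Q\{Y_n=e\}$ now
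gives \eqref{T1}. \qed

\bigskip\noindent
{\it Proof of Theorem 2.} Theorem 1 covers $\al=0$, so let $0<\al\le1$.
We keep the notation of the preceding proof. Let $\de_k$ be the
$w_\zeta$-probability that $x$ takes the value $k$ during an excursion.
By symmetry this is also the probability for the value $-k$. For $k\ge1$,
\begin{equation}
(\zeta/q^2)^2\de_k\le\de_{k+1}\le\de_k\le C_1e^{-\ep_1k}.
\label{delta}
\end{equation}
The last inequality follows from \eqref{mom}. For the first, insert the
two steps $t_1,t_1^{-1}$ at the first time at which $x=k$. Put
$\ell_k=\log(1/\de_k)$. By \eqref{delta}, $\ell_k$ has bounded
increments and is of order $k$. The ratio of consecutive primes tends to
$1$. Hence, for any sequence $y_n\to\infty$, there are primes $k=k(n)$
with $\ell_k\sim y_n$.

We first show that confining $x$ to $2k$ values costs at least a
constant times $\de_k$ per step.

\begin{lm}
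Let $I$ be an interval of $2k$ integers, and let $\mathsf P_I$ be the
transition operator of $(G,\cS)$ restricted to $\{g:x(g)\in I\}$. Then
\[
\|4\zeta\mathsf P\|\le1,\qquad\|4\zeta\mathsf P_I\|\le e^{-c\de_k},
\]
where the norms are those on $\ell^2$ and $c$ does not depend on $I$.
\end{lm}

\noindent{\it Proof.} The norm of a bounded self-adjoint operator $T$ on
$\ell^2$ equals $\sup_g\limsup_n|T^n(g,g)|^{1/n}$. So the first
inequality follows from $\psi\ge0$.

Fix $N$ and write $\cF_y=\cF(I-y,N)$ for $y\in I$. At least one of
$y\pm k$ lies outside $I$, so $w_\zeta(\cF_y)\le1-\de_k$. Let $z'$ be
the largest number in $[\zeta,1/2]$ such that
\[
w_{z'}(\cF_y)\le w_\zeta(\cF_y)+\de_k/100\quad\text{for all }y\in I.
\]
For $\zeta\le z\le z'$ the set $\cF_y$ has weight at most $1$, and each
type in it has weight at most $0.26$. Furthermore,
\[
w_z(\cF_y\setminus\Sigma_{i,j})\le
1-\max(\de_k,16^{-j})+\de_k/100\le1-\tfrac12\,16^{-j}.
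\]
Thus Lemma 1 applies throughout $[\zeta,z']$. Its bound on the
derivative shows that
\[
z'\ge\min\{1/2,\ \zeta+\de_k/(400C_1)\}\ge z'':=\zeta e^{c\de_k}.
\]
This holds for every $N$. So at $z''$ the excursions on which $x$ stays
in $I-y$ have total weight at most $1$. The same is then true of their
concatenations of any given length $n$. In particular
$(4z'')^n\mathsf P_I^n(g,g)\le1$ for all $g$ and $n$, and the lemma
follows. \qed

\medskip
We can now define the group. By \cite{BZ}, Section 2.1, there are finite
abelian groups $A,B$ and finite groups $F_m$, $m\ge1$, with the
following properties. Each $F_m$ is generated by a copy of $A$ and a
copy of $B$. There is a homomorphism $F_m\to A\times B$ which is the
identity on $A$ and on $B$. Finally, $\log|F_m|\asymp m$, and the graphs
$(F_m,A\cup B)$ form a family of expanders. Consequently $F_m$ has
diameter at most $Cm$. Also, the product of the averaging operators over
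$A$ and over $B$ has norm at most $\si$ on the functions of mean zero,
for some $\si<1$ independent of $m$.

Put
\[
v_k=\Big\lceil\exp\Big(\frac{\al\,\ell_k}{1-\al}\Big)\Big\rceil
\ \text{ if }\al<1,\qquad
v_k=\big\lceil\exp(\ell_k^2)\big\rceil\ \text{ if }\al=1 .
\]
For each prime $k$ let $\Lambda_k=F_{v_k}\wr\Z_{4k}$. Let $t$ be its
shift, and regard $A$ as a subgroup of the lamp at $0$ and $B$ as a
subgroup of the lamp at $2k$. Let $\Lambda$ be the subgroup of
$\prod_k\Lambda_k$ generated by the diagonal copies of $t$, $A$ and $B$.
We identify $s\in\cS$ with $(s,t^{x(s)})\in G\times\Lambda$. Let $G_\al$
be the subgroup of $G\times\Lambda$ generated by
\[
\cS_\al=\{fsf':s\in\cS,\ f,f'\in A\times B\}.
\]
Distinct triples $(f,s,f')$ give distinct elements. Hence simple random
walk on $(G_\al,\cS_\al)$ consists of simple random walk on $(G,\cS)$,
with an independent uniform switch from $A\times B$ at each time. In
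$\Lambda_k$, the $A$-part of the switch acts on the lamp at the current
value of $x$, and the $B$-part acts on the lamp at $x+2k$.

We add the same switches to $Y$. The resulting process on $G_\al$, still
denoted by $Y$, is the bridge on $G_\al$ when conditioned on $Y_n=e$.
Equation \eqref{QP} remains valid for all elements whose first
coordinate is in $H$. From now on $\psi$ denotes the function
\eqref{psi} for $G_\al$. It is again nonnegative and concave.

Fix a prime $k$. Let $\tau_0=0$, and let $\tau_{i+1}$ be the first time
$s$ at which $x(Y_{\tau_i}),\dots,x(Y_s)$ have taken $2k+1$ values. Let
$N_k$ be the number of $i\ge1$ with $\tau_i\le n$. During
$[\tau_i,\tau_{i+1}]$ the function $x$ takes two values which differ by
$2k$, so some lamp of $\Lambda_k$ is switched by both $A$ and $B$. Thus
at one of the $4k$ lamps the sequence of switches changes between $A$
and $B$ at least $N_k/(4k)$ times. By conditioning on the path in $G$ we
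obtain
\begin{equation}
Q\{Y_n=e,\ N_k\ge m\}\le e^{-cv_k}+\si^{m/(4k)} .
\label{many}
\end{equation}

On the other hand, consider a piece of path on which $x$ takes at most
$2k$ values. If $j\ge k$, no lamp of $\Lambda_j$ is switched by both $A$
and $B$ during this piece. Since $A$ and $B$ are abelian, we have:
\begin{enumerate}
\item[($*$)] the image of such a piece in $\Lambda_j$, $j\ge k$, is
determined by the net change of $x$ and by the sum of the switches made
at each value of $x$.
\end{enumerate}

\begin{lm}
If $\al<1$, then $\psi(n)=n^{\al+o(1)}$. If $\al=1$, then
$\psi(n)=n\exp[-(1+o(1))\sqrt{\log n}\,]$.
\end{lm}

\noindent{\it Proof.} We show that for all large primes $k$ and all
large even $n$,
\begin{equation}
\begin{split}
c\min\Big\{v_k,\frac{n\de_k}{k\log n}\Big\}-C\log n&\le\psi(n)\\
&\le C(n\de_k+k^2v_k+\log n).
\end{split}
\label{two}
\end{equation}
A path with $N_k=i$ consists of $i+1$ pieces, on each of which $x$ stays
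in an interval of $2k$ integers, joined by $i$ single steps. We sum over
the times of these steps and over the intervals, and apply Lemma 2 to
the path in $G$. For $m\le n$ this gives
\[
Q\{Y_n=e,\ N_k\le m\}\le(3n)^{2m+2}e^{-c\de_k(n-m)} .
\]
Take $m=c'n\de_k/\log n$ with $c'$ small and add \eqref{many}. This
proves the lower bound.

For the upper bound we repeat the argument for \eqref{pigeon}. With
probability at least $ce^{-Cn\de_k}$, the first $n$ excursions have
depth at most $r_0$ and satisfy $|x|<k$. Given this, their total length
is at most $Cn$ with probability at least $1/2$. By ($*$), the number of
possible positions in $G_\al$ at the end of the $n$-th excursion is then
at most
\[
|H_{r_0}|\,|A\times B|^{2k}\prod_{j<k}|F_{v_j}|^{4j}
\le n^Ce^{Ck^2v_k}.
\]
This proves \eqref{two}.

If $\al<1$, apply \eqref{two} with $\ell_k\sim(1-\al)\log n$. Then
$k=O(\log n)$, and both $n\de_k$ and $v_k$ equal $n^{\al+o(1)}$. If
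$\al=1$, use $\ell_k\sim(1+\eta)\sqrt{\log n}$ in the lower bound and
$\ell_k\sim(1-\eta)\sqrt{\log n}$ in the upper bound, and then let
$\eta\to0$. \qed

\medskip
The lower bound in Theorem 2 follows quickly. Let $0<\eta<1$ and let $m$
be an even integer with $m\sim n^{1-\eta}$. By concavity,
$\psi(n-m)\ge(1-m/n)\psi(n)$. Together with \eqref{max} this gives, for
every $g$,
\begin{equation}
P\{S_m=g\mid\cE_n\}\le\frac{u_mu_{n-m}}{u_n}
\le\exp\Big[-\psi(m)+\frac mn\psi(n)\Big].
\label{conc}
\end{equation}
By Lemma 3 the right side is at most $e^{-\psi(m)/2}$ for large $n$.
Balls grow at most exponentially, so $|S_m|\ge c\psi(m)$ with
conditional probability tending to $1$. Since
$\psi(m)=n^{\al(1-\eta)+o(1)}$ and $\eta$ is arbitrary, this is the
required bound.

For the upper bound we may assume $\al<1$. We claim that for every prime
$k$ and every $s\le n$, the point $Y_s=(g,\la)$ satisfies
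\begin{equation}
|Y_s|\le C\big(|g|+kN_k+k^3v_k\big),
\label{length}
\end{equation}
where $|g|$ is the length in $(G,\cS)$. To see this, cut the path up to
time $s$ into at most $N_k+1$ pieces, joined by single steps, as in the
proof of Lemma 3. Replace each piece by a word in $t,A,B$ of length
$O(k)$ which stays in the same interval and has the same data in ($*$).
The resulting word agrees with $\la$ in $\Lambda_j$ for all $j\ge k$.
For $j<k$ it differs from $\la$, at each lamp of $\Lambda_j$, by an
element of the kernel of $F_{v_j}\to A\times B$.

The kernel of $A*B\to A\times B$ has finite index and is generated by
the commutators $[a,b]$, $a\in A$, $b\in B$. So each of these errors is
a product of $O(v_j)$ such commutators and their inverses. The word
$[a,t^{2j}bt^{-2j}]$ puts $[a,b]$ into the lamp at $0$ of $\Lambda_j$.
It is trivial in $\Lambda_{j'}$ for each prime $j'\ne j$, because
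$2j+2j'$ is not divisible by $4j'$. Hence all errors can be corrected in
$O(k^3v_k)$ steps. This gives a word for $\la$. On replacing $t$ by
$t_1$ we obtain a word for $(t_1^{x(g)},\la)$ in $G_\al$. The remaining
factor $(t_1^{-x(g)}g,e)$ has length at most $2|g|$. This proves
\eqref{length}.

Finally, let $\eta>0$ and choose primes $k=O(\log n)$ with
$v_k=n^{\al+\eta+o(1)}$. By \eqref{many}, \eqref{tail} and Lemma 3, the
$Q$-probability that $Y_n=e$ and that either $N_k>n^{\al+\eta}$, or
$|g|>n^{\al+\eta}$ at some time up to $n$, is $o(e^{-\psi(n)})$. So
\eqref{length} shows that $D_n\le n^{\al+\eta+o(1)}$ with conditional
probability tending to $1$. \qed

\bigskip\noindent
{\it Proof of Theorem 3.} The notation of this proof is independent of
that of the preceding ones. We first construct a group for a single
value of $n$. Let $K\ge4$ be a power of $2$, and put
\[
n=2^{2^K},\qquad U=n^{1/4}.
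\]
Let $W$ be the group of maps $y\mapsto\pm y+f$ of $\Z$, under
composition. We call $\pm$ the sign and $f$ the translation part of such
a map. Let $\rho_f(y)=f-y$ and $\tau(y)=y+1$. In $W^3$ put
\[
a=(\rho_0,\mathrm{id},\rho_0),\qquad
b=(\mathrm{id},\rho_0,\rho_U),\qquad v=(\tau,\tau,\tau).
\]
We refer to the three coordinates as layers. Let $\Delta_K$ be the
subgroup of $(W^3)^\Z\rtimes\Z$ generated by the shift $t$, by $a$
placed at site $0$, by $b$ placed at site $K$, and by $v$ placed at {\it
all} sites. We use the same letters for these generators. As generating
set we take the $96$ distinct elements
\begin{equation}
g\,t^{\pm1}v^j\,g',\qquad g,g'\in\{e,a,b,ab\},\quad j\in\{-1,0,1\}.
\label{96}
\end{equation}
The exponent of $t$ performs a simple random walk on $\Z$, which we call
the base walk. For this walk,
\begin{equation}
P\{\text{a given site has more than $m$ visits by time }T\}
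\le e^{-m^2/(2T)},
\label{loc}
\end{equation}
since the time needed for $m$ returns stochastically dominates the first
passage time to level $m$. We ignore rounding to integers, and to
multiples of $4K$, in the next lemma.

\begin{lm}
There is an absolute constant $C$ such that on $\Delta_K$, as
$K\to\infty$,
\begin{equation}
P\{D_{2n}\le C\sqrt n\,(\log n)^2\}\to1,
\label{free}
\end{equation}
and for each $\ep>0$
\begin{equation}
P\{|S_n|\ge n^{7/12-3\ep}\mid\cE_{2n}\}\to1.
\label{far}
\end{equation}
\end{lm}

\noindent{\it Proof.} Put $M=\sqrt n\log n$. With probability tending to
$1$, the base walk stays in $[-M,M]$ up to time $2n$ and visits no site
more than $M$ times. Condition on such a base path. The translation part
of a product in $W$ is the sum of the translation parts of the factors,
each multiplied by the sign of the product preceding it. At a given
site, the contribution of the letters $v$ to any layer is a martingale
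with increments bounded by $1$.

The only other contribution comes from the letters $b$ in the third
layer. The switches at the site form alternating runs of $a$-switches
and $b$-switches, with at most $M$ runs of the second kind. Each of
these contributes $0$ or $\pm U$. Except possibly for the first, each
contribution is conditionally symmetric given the earlier ones, because
the preceding run of $a$-switches randomizes the sign. Now
$U\sqrt M\log n\le\sqrt n(\log n)^2$. So by Azuma's inequality and a
union bound, with probability tending to $1$ all translation parts at
all times up to $2n$ are $O(\sqrt n(\log n)^2)$, and the exponent sum of
$v$ is at most $M$ in absolute value.

On this event we reduce $S_k$, $k\le2n$, to the identity as follows.
First cancel the exponent sums of $t$ and $v$, in $O(M)$ steps. The
lamps are then trivial outside $J=[-M-K,M+K]$. Each of them lies in the
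subgroup of $W^3$ generated by the $v^iav^{-i}$ and $v^ibv^{-i}$. The
translations by $4\Z^3$ form a normal subgroup of $W^3$ of index $8^3$.
Modulo this subgroup, each lamp is therefore a product of at most $8^3$
of these generators with $0\le i<4$. The corresponding elements of
$\Delta_K$ affect only one site. So a sweep of $O(M)$ steps turns all
lamps into translations by vectors in $4\Z^3$ of size
$O(\sqrt n(\log n)^2)$.

For $E\subset J$ and $g\in\{a,b,ab\}\subset W^3$, let $g_E$ have the
lamp $g$ at the sites of $E$ and trivial lamps elsewhere. Its length is
$O(M)$. The element $v^lg_Ev^{-l}g_E^{-1}$ has length $O(|l|+M)$. It is
trivial off $E$, and on $E$ it is the translation by
\[
2l(1,0,1),\qquad2l(0,1,1)\qquad\text{or}\qquad2l(1,1,0),
\]
respectively. For $l=1$ these vectors generate a lattice containing
$4\Z^3$. Expand the coefficients of all lamps in binary, and treat each
sign and each binary digit at all sites simultaneously, with
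$l=\pm2^i$. This clears all lamps in $O(\sqrt n(\log n)^2+M\log n)$
steps, and proves \eqref{free}.

We turn to \eqref{far}, and may assume $\ep<1/40$. With probability at
least $\exp[-Cn^{1/3}]$ the base walk stays in $[-n^{1/3},n^{1/3}]$ for
$n$ steps. In that case $S_n$ lies in a set of size
$\exp[Cn^{1/3}\log n]$. By the Cauchy-Schwarz inequality,
\begin{equation}
u_{2n}=\sum_gP\{S_n=g\}^2\ge\exp[-Cn^{1/3}\log n].
\label{ret}
\end{equation}
So an event has conditional probability tending to $0$ if its
intersection with $\cE_{2n}$ has probability at most
$\exp[-n^{1/3+\ep/2}]$. We call such events negligible.

The element $(a\,t^{-K}b\,t^K)^2$ is a word $w$ of $4K$ letters from
\eqref{96}. It is the translation by $-2U$ in the third layer of site
$0$, and is otherwise trivial. Divide $[0,2n]$ into blocks of $4K$
steps. Call a block {\it special} if its steps spell $w$ or $w^{-1}$.
Its {\it site} is the position of the base walk at its beginning. The
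blocks are special independently, each with probability
$p=2\cdot96^{-4K}=n^{-o(1)}$. Put
\[
R=n^{1/3+\ep},\qquad m=n^{2/3-2\ep},\qquad T=n^{1-5\ep}.
\]
The complement of each of the following events is negligible.
\begin{enumerate}
\item[(1)] The base walk visits at most $R$ sites up to time $2n$.
\item[(2)] It visits no site more than $m$ times during $[0,T]$.
\item[(3)] There are at least $pT/(8K)$ special blocks in $[0,T]$.
\end{enumerate}
For (1), note that given the base path, the signs in the first layer at
the visited sites are independent and uniform. On $\cE_{2n}$ they are
all positive. For (2) use \eqref{loc}, and for (3) use the standard
bound for binomial tails.

Call a site {\it rich} if it has at least $m$ special blocks in $[0,n]$
and at least $m$ in $[n,2n]$. We claim that with conditional probability
tending to $1$ there are at least $n^{1/3-3\ep-o(1)}$ rich sites. On
$\cE_{2n}$ regard time as a circle of length $2n$. Call a special block
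{\it lonely} if fewer than $2m$ special blocks with the same site start
in the $n/2$ time units before its start, or fewer than $2m$ in the
$n/2$ time units after it. At a given site and in a given quarter of the
circle, only the first $2m$ and the last $2m$ special blocks can be
lonely. So on the event (1) there are at most $16mR$ lonely blocks.

The law of the sequence of steps of the bridge is invariant under cyclic
rotation, and so is the event (1). Hence the conditional expectation of
the number of lonely blocks in $[0,T]$, on the event (1), is at most
\[
16mR\cdot T/(2n)=8Tn^{-\ep}=o(pT/K).
\]
By (3), with conditional probability tending to $1$ at least $pT/(16K)$
special blocks in $[0,T]$ are not lonely. By (2) they occupy at least
$pT/(16Km)$ sites. Each such site is rich, because by (2) at most $m$ of
the $2m$ earlier blocks can lie in $[0,T]$. This proves the claim.

Now fix the positions of the special blocks and all steps outside them.
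This determines the rich sites. For the unconditioned walk, the special
blocks then contribute independent symmetric amounts $\pm2U$ to the
third layer at their sites, and have no other effect on $S_n$ or
$S_{2n}$. At each rich site, pair the first $m$ special blocks in
$[0,n]$ with the first $m$ in $[n,2n]$. Call a pair balanced if its two
contributions cancel. The event that some rich site has fewer than $m/4$
balanced pairs has probability at most $Cne^{-m/8}$, and so is
negligible.

Reversing both signs in a balanced pair does not change $S_{2n}$.
Consider the bridge, and condition in addition on the set of balanced
pairs and on the signs of all other special blocks. Then the
orientations of the balanced pairs are independent and uniform. Let
$f(y)$ be the translation part of $S_n$ in the third layer at site $y$,
and put $h=n^{7/12-2\ep}$. At a site with at least $m/4$ balanced pairs,
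the conditional probability that $|f(y)|\le h$ is at most
\[
C(h/U+1)/\sqrt m\le Cn^{-\ep}.
\]
By Markov's inequality, with conditional probability tending to $1$ at
least half of the rich sites have $|f(y)|>h$. Since $1/3-3\ep>1/4$, this
is more than $2U$ sites.

A word of length at most $h/2$ contains $v^{\pm1}$ at most $h/2$ times
and $b$ at most $h$ times. For the element which it represents,
\[
\sum_y\big(|f(y)|-h/2\big)^+\le Uh .
\]
Such an element has $|f(y)|>h$ at no more than $2U$ sites. Hence
$|S_n|>h/2$ with conditional probability tending to $1$, and \eqref{far}
follows. \qed

\medskip
It remains to combine the groups $\Delta_K$. All groups below are marked
by the letters \eqref{96}. We say that two of them agree up to $r$ if
the same words of length at most $r$ are trivial in both. Forgetting the
third layer maps $\Delta_K$ onto a solvable group $\Delta_\infty$. As a
marked group it does not depend on $K$, since the second layer can be
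shifted by $K$ sites.

The groups $\Delta_K$ and $\Delta_\infty$ agree up to $K-1$. Indeed, in
a word of length less than $K$ no site is switched by both $a$ and $b$.
So at each site the third layer either equals the first, or is the
conjugate of the second by the translation by $U/2$. Note also that for
any $r$ there is a finite marked group which agrees with $\Delta_K$ up
to $r$. To obtain it, repeat the definition with both the sites and the
translation parts taken modulo a large integer.

Choose $K_1<K_2<\cdots$ inductively, with corresponding values $n_i$,
such that $K_{i+1}>4n_i$. Let $E_i$ be a finite group which agrees with
$\Delta_{K_i}$ up to $4n_i$. Let $\Gamma$ be the subgroup of
$\prod_iE_i$ generated by the diagonal letters. It maps onto
$\Delta_\infty$, with kernel contained in $\bigoplus_iE_i$. Hence
$\Gamma$ is infinite and amenable.

A word of length at most $4n_i$ which is trivial in $\Delta_{K_i}$ is
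trivial in $\Delta_\infty$, and therefore in all $E_j$ with $j>i$. So
$\Gamma$ agrees up to $4n_i$ with the diagonally generated subgroup
$\Gamma_i$ of $E_1\times\cdots\times E_{i-1}\times\Delta_{K_i}$. For
$n=n_i$ we may therefore compute the probabilities in the theorem on
$\Gamma_i$. The Cayley graph of $\Gamma_i$ covers that of $\Delta_{K_i}$
with at most $b_i=|E_1|\cdots|E_{i-1}|$ sheets, and $b_i$ is known
before $K_i$ is chosen.

Suppose that the projection of a path from $e$ stays within distance $r$
of $e$. Then each point of the path is within distance $r$ of a point of
the fiber over $e$. The fiber points assigned to consecutive points of
the path are at most $2r+1$ apart. Since the fiber has at most $b_i$
points, the path stays within distance $b_i(2r+1)$ of $e$. Thus
\eqref{free} gives the first assertion of the theorem if $K_i$ grows
fast enough.

By \eqref{max}, $u_{2n}$ on $\Gamma_i$ is at least $1/b_i$ times
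$u_{2n}$ on $\Delta_{K_i}$. So, as a measure on words, the bridge on
$\Gamma_i$ has density at most $b_i$ with respect to the bridge on
$\Delta_{K_i}$. The projection does not increase distances. It therefore
suffices to take $K_i$ so large that the probability in \eqref{far},
with $\ep=1/i$, exceeds $1-1/(ib_i)$. \qed

\bigskip\noindent
{\it Proof of Theorem 4.} (i) All vertices have the same spectral
measure $\mu$. By the Cauchy-Schwarz inequality it follows that
$|f(\mathsf P)(e,v)|\le\int|f|\,d\mu$ for every polynomial $f$. Let
$T_j$ be the Chebyshev polynomials, let $X_k$ be simple random walk on
$\Z$, and put $r=u_n^{1/n}$. Carne's identity \cite{Car} gives
\[
y^k=r^kE\,T_{|X_k|}(y/r).
\]
Polynomials in $\mathsf P$ of degree less than $|v|$ vanish at $(e,v)$.
Define $\theta=\theta(y)\ge0$ by $\cosh\theta=\max(1,|y|/r)$, so that
$|T_j(y/r)|\le\cosh(j\theta)$. For any $\beta\ge0$ we obtain
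\[
\begin{split}
P\{S_k=v\}&\le r^k\int E\big[\cosh(\theta X_k);\,|X_k|\ge|v|\big]\,d\mu\\
&\le2r^ke^{-\beta|v|}\int\cosh^k(\theta+\beta)\,d\mu .
\end{split}
\]
The function $\log\cosh y$ is convex, and $y^{-2}\log\cosh y$ decreases
on $(0,\infty)$ from the value $1/2$. With $s=k/n$ this gives
\[
\begin{split}
\log\cosh(\theta+\beta)
&\le s\log\cosh\frac\theta s+(1-s)\log\cosh\frac\beta{1-s}\\
&\le\frac1s\log\cosh\theta+\frac{\beta^2}{2(1-s)} .
\end{split}
\]
Since $n$ is even, $\int\cosh^n\theta\,d\mu\le1+u_n/r^n=2$. The choice
$\beta=|v|(1-s)/k$ now yields
\[
P\{S_k=v\}\le4u_n^{k/n}\exp\Big[-\frac{|v|^2(n-k)}{2nk}\Big].
\]
Multiply this by the same bound for $n-k$ and divide by $u_n$ to obtain
\eqref{VC}. The right side of \eqref{VC} is at most $16e^{-|v|^2/n}$.
The last statement of (i) follows, because a probability is at most its
square root.

(ii) Let $\mathsf P_r$ be the restriction of $\mathsf P$ to the ball
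$B_r$ of radius $r\ge1$ about $e$, and let $\la_r$ be its largest
eigenvalue. For even $n$ the trace of $\mathsf P_R^n$ is at least
$\la_R^n$, and by transitivity it is at most $|B_R|u_n$. Hence for $R>r$
\begin{equation}
P\{D_n\le r\mid\cE_n\}\le\frac{\la_r^n}{u_n}
\le|B_R|\,e^{-n(\la_R-\la_r)} .
\label{dir}
\end{equation}
Let $\varphi$ be the positive unit eigenvector of $\mathsf P_r$. Its
maximum is at least $|B_r|^{-1/2}$, and its values at neighbors in $B_r$
differ by a factor of at most $\cD$. So $\varphi\ge e^{-Cr}$ on $B_r$.
Since $B_{r+1}\ne B_r$,
\[
\la_{r+1}^2\ge\|\mathsf P_{r+1}\varphi\|^2
\ge\la_r^2+\cD^{-2}e^{-2Cr}.
\]
Now apply \eqref{dir} with $r=\lceil c\log n\rceil$, $R=r+1$ and $c$
small.

(iii) Amenability means that $\la_r\to1$. By a theorem of Babai and
Szegedy \cite{BS}, a finite set $A$ of diameter $D$ in an infinite
connected vertex transitive graph has at least $|A|/(D+1)$ outside
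neighbors. Cheeger's inequality then gives $1-\la_r\ge c_0r^{-2}$ for
some $c_0>0$. It follows that
\[
\la_{2r}-\la_r\ge c_0/(2r^2)
\]
for infinitely many $r$. Otherwise, summation over $r,2r,4r,\dots$ would
give $1-\la_r\le\frac23c_0r^{-2}$ for large $r$. For these $r$ apply
\eqref{dir} with $R=2r$ and $n=2\lceil Cr^3\rceil$. If $C$ is large, the
right side tends to $0$. \qed

\end{document}
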